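\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbb A}
\newcommand{\Jb}{\mathbb J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fL}{\mathfrak L}
\newcommand{\rd}{\mathrm d}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wl}{\mathrm{wl}}
\newcommand{\Lie}{\mathrm{Lie}}
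\newcommand{\opt}{\mathrm{opt}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}

\title{Optimal Integrators of Every Order for Stochastic Differential
Equations driven by L\'evy Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, at leading order, the smallest global mean-square error with
which a L\'evy-driven stochastic differential system can be integrated from
its iterated integrals of word length at most $n$. We also construct an
integrator that attains it. The optimality holds for every $n$ and against
every measurable function of those integrals, for drivers with moments of
all orders and sufficiently smooth vector fields. We identify the error
constant and, for finite jump activity and $n\geq2$, give a Lie bracket
criterion for it to vanish. Among the polynomial schemes studied previously,
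the best local error is attained by an explicit integrator built from the
orthogonal projection onto the free Lie algebra. It improves on the
antisymmetric sign reverse integrator at every order $n\geq2$.
\end{abstract}

\section{Introduction}
We study how accurately an It\^o system driven by independent L\'evy
processes can be simulated once the supply of iterated integrals is fixed.
Our goal is a scheme whose leading error coefficient cannot be lowered by
any other use of the same random variables. The systems have the form
\begin{equation}\label{eq:sde}
y_t=y_0+\int_0^tV_0(y_s)\,\rd s+\sum_{i=1}^d\int_0^tV_i(y_s)\,\rd W^i_s
+\sum_{i=d+1}^{\ell}\int_0^tV_i(y_{s-})\,\rd J^i_s,
\end{equation}
with $y_0\in\R^N$. The $W^i$ are Wiener processes and the $J^i$ are purely
discontinuous L\'evy martingales with moments of all orders. We divide
$[0,T]$ into $M$ steps of length $h$. On each step we are given the iterated
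integrals of word length at most $n$, with time counted as a letter.

The stochastic Taylor scheme built from these data has global mean-square
error $O(h^n)$. Curry, Ebrahimi--Fard, Malham \& Wiese~\cite{CEMW} proved
that their antisymmetric sign reverse integrator has a leading local error
no larger than that of the Taylor scheme. For odd $n$ they showed that
perturbations invariant under word reversal do not improve it. We obtain
optimality for all $n$, with no restriction on the competing schemes, and
for the global error. The argument has four steps.

\emph{Step (1).} We first solve the problem in the algebraic setting
of~\cite{CEMW}, where the Taylor scheme is corrected by products of
simulated integrals of total length $n+1$. Let $F$ be the tensor of Taylor
coefficients of length $n+1$ and let $S$ be signed word reversal. The Taylor
scheme has leading remainder $F$, and the antisymmetric sign reverse
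integrator has leading remainder $\frac12(\id-S)F$. We show that the
smallest possible remainder is $\Pi F$, where $\Pi$ is the orthogonal
projection onto the free Lie algebra; see Theorem~\ref{th:lie}. For the
linear system that generates all the iterated integrals of length at most
$n+1$, the resulting mean-square error is at most $2/(n+1)$ times that of
the antisymmetric sign reverse integrator.

\emph{Step (2).} For $n\geq2$ such products do not exhaust the data, so we
ask which parts of the remainder the data determine. With finite jump
activity, steps containing $0,1,\ldots,n+1$ jumps all contribute to the
Taylor error at the same order. We show that most of these contributions can
be removed. What survives comes from steps with no jump, one jump, two equal
jumps and, only when $n=3$, three equal jumps. With infinite activity the
full family of double integrals already determines the driving path.

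\emph{Step (3).} We pass from local to global errors. Jumps cause a
difficulty here. A step with $n+1$ jumps is rare, but the Taylor scheme then
makes an error of size one, and the flow transports this error nonlinearly.
A comparison of local errors therefore does not by itself compare global
errors. For $n\geq2$ the data reveal the order of these jumps, so the large
errors can be removed and the global error linearized. For $n=1$ the order
is hidden, and we average two trajectories that make opposite choices.

\emph{Step (4).} Let $\cE_n(h)$ be the least mean-square error of any
approximation to $y_T$ that is a measurable function of the data. Our main
result, Theorem~\ref{th:main}, provides an approximation $y^\opt_T$ with
\begin{equation*}
\lim_{h\to0}h^{-n}E\bigl|y_T-y^\opt_T\bigr|^2=\lim_{h\to0}h^{-n}\cE_n(h)=c_n
\end{equation*}
for every $n\geq1$, together with a formula for $c_n$. For $n\geq2$ the
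scheme involves conditional expectations that do not depend on the vector
fields, and the formula for $c_n$ involves at most four covariance matrices
that depend only on $n$ and $d$. We do not obtain closed forms for these in
general. The scheme of Step~(1), and both the scheme and the constant for
$n=1$, are fully explicit.

This notion of optimality is the asymptotic efficiency of Clark~\cite{Cla}
and Newton~\cite{New}. They, and Castell \& Gaines~\cite{CG}, treated
Wiener-driven systems with increments as data. Replacing the leading
remainder by its conditional expectation is their idea. Foster, Lyons \&
Oberhauser~\cite{FLO} extended it to data that include space-time areas;
also see Foster~\cite{Fos}. The lower bound for $n=1$ without jumps is due
to Clark \& Cameron~\cite{CC}, and Dickinson~\cite{Dic} proved a lower bound
for the L\'evy area given linear functionals of the path. For
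Wiener--Poisson systems observed through point values,
Przyby{\l}owicz~\cite{Prz} found optimal methods under a commutativity
condition, and Przyby{\l}owicz, Schwarz \& Sz\"olgyenyi~\cite{PSS} extended
the Clark--Cameron bound.

Integrators that improve on the Taylor scheme at all orders begin with the
sinhlog integrator of Malham \& Wiese~\cite{MW}. Ebrahimi--Fard
\textit{et al.}~\cite{ELMMW} proved it optimal within a family of
perturbations, and \cite{CEMW} carried the construction over to L\'evy
drivers. The projection $\Pi$ was studied as a combinatorial object by
Duchamp~\cite{Duc}. Chevyrev \textit{et al.}~\cite{CFLLOT} recently
orthogonalized iterated integrals against the linear span of shorter ones.
Here we project onto products, and then onto arbitrary functions, of the
shorter ones.

In summary, the new results of this paper are that we:
\begin{enumerate}
\item Find the locally optimal polynomial integrator at every order
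(\S\ref{sec:lie}, Theorem~\ref{th:lie});
\item Identify exactly which leading remainder terms the data leave
undetermined (\S\ref{sec:cond}, Propositions~\ref{prop:lead}
and~\ref{prop:xi});
\item Construct at every order an integrator that is globally optimal among
all methods using the same data, and identify its error constant
(\S\ref{sec:main}, Theorem~\ref{th:main});
\item Characterize, for finite activity and $n\geq2$, the systems for which
the strong order $n/2$ cannot be exceeded (Corollary~\ref{cor:barrier}).
\end{enumerate}
Section~\ref{sec:taylor} sets up the notation, \S\ref{sec:global} contains
the global error analysis, and \S\ref{sec:ex} gives examples.

\section{Stochastic Taylor expansions and simulated data}\label{sec:taylor}
We use one letter for each possible jump. Put
\begin{equation*}
\Jb=\{d+1,\ldots,\ell\}\times(\R\setminus\{0\}),\qquad
\Ab=\{1,\ldots,d\}\cup\Jb,\qquad \Ab_0=\{0\}\cup\Ab .
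\end{equation*}
The letter $z=(i,v)$ stands for a jump of $J^i$ of size $v$. It moves the
state $y$ to $\theta_zy\coloneqq y+vV_i(y)$. The measure $\rho$ on $\Ab_0$
gives unit mass to each of $0,\ldots,d$ and equals the L\'evy measure of
$J^i$ on the $i$th copy of $\R\setminus\{0\}$. The activity is called finite
if $\rho(\Jb)<\infty$. The integrator $Z(\rd t,\rd a)$ equals $\rd t$ at
$a=0$ and $\rd W^a_t$ at $a=1,\ldots,d$. On $\Jb$ it equals
$Q(\rd t,\rd a)-\rd t\,\rho(\rd a)$, where $Q$ is the Poisson measure of the
jumps. For a kernel $f$ on words of length $k$ we set
\begin{equation*}
I_k(f)\coloneqq\int_{0<t_1<\cdots<t_k\leq h}\int_{\Ab_0^k}
f(a_1\cdots a_k)\,Z(\rd t_1,\rd a_1)\cdots Z(\rd t_k,\rd a_k).
\end{equation*}

Let $D_0$ be the generator of~\eqref{eq:sde}, let $D_i=V_i\cdot\nabla$ for
$1\leq i\leq d$, and let $D_zf=f\circ\theta_z-f$ for $z\in\Jb$. It\^o's
formula reads $\rd f(y_t)=\int_{\Ab_0}D_af(y_{t-})\,Z(\rd t,\rd a)$. The
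Taylor coefficients and the word length Taylor scheme are
\begin{equation*}
F_k(y;a_1\cdots a_k)\coloneqq D_{a_1}\cdots D_{a_k}\id(y),\qquad
\hat\varphi^\wl(y)\coloneqq y+\sum_{k=1}^nI_k\bigl(F_k(y)\bigr).
\end{equation*}
We write $F$ for the restriction of $F_{n+1}$ to $\Ab^{n+1}$. We set
$F(y;w)=0$ for all other words $w$ and extend linearly in $w$. The exact
flowmap is $\varphi_{s,t}$, with $\varphi_t=\varphi_{0,t}$. Throughout,
$n\geq1$ is fixed, $h\leq1$ and $\jp y=1+|y|$. Constants $C$ do not depend
on $h$ or $y$. Since $\rho$ has all moments of order $p\geq2$, the weight
$\omega$ below lies in $L^p(\rho)$ for $2\leq p<\infty$.

\begin{assumption}[Smoothness]\label{ass}
The $V_i$ are smooth, and for $1\leq k\leq n+2$,
\begin{equation*}
\jp y^{-1}|F_k(y;\cdot)|+|\nabla F_k(y;\cdot)|+|\nabla^2F_k(y;\cdot)|
\leq C\omega^{\otimes k}.
\end{equation*}
Here $\omega=1$ on $\{0,\ldots,d\}$ and $\omega(i,v)=|v|(1+|v|)^\kappa$ for
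some $\kappa\geq0$.
\end{assumption}
This holds if the vector fields are affine, and also if they are bounded
with bounded derivatives of all orders. It is in force from now on. The
solution and its Jacobian then have moments of all orders and depend
continuously in $L^p$ on time and on the initial value; see
\cite[Chapter~6]{App}.

\begin{lemma}[Moments]\label{lem:mom}
Let $p\geq2$ and $|f|\leq\omega_1\otimes\cdots\otimes\omega_k$. Then
\begin{equation*}
E|I_k(f)|^p\leq Ch^k\prod_{j=1}^k
\bigl(\|\omega_j\|_{L^2}+\|\omega_j\|_{L^p}\bigr)^p .
\end{equation*}
The bound gains a factor $h$ if some $\omega_j$ is supported on $\{0\}$, or
if $p\geq4$ and some $\omega_j$ is supported on $\{0,\ldots,d\}$. The same
bounds hold for a random kernel, predictable in $t_1$, whose $L^p$ norm is
at most $\omega_1\otimes\cdots\otimes\omega_k$.
\end{lemma}
\begin{proof}
Let $g$ be predictable with $\|g_s(a)\|_{L^p}\leq\omega_j(a)$. The
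inequalities of Burkholder, Kunita \cite[\S4.4]{App} and Minkowski give, for
$t\leq h$,
\begin{equation*}
E\Bigl|\int_0^t\!\int_{\Ab_0} g_s(a)\,Z(\rd s,\rd a)\Bigr|^p
\leq C\Bigl(h^p\omega_j(0)^p+h^{p/2}\|\omega_j\|^p_{L^2(\Ab)}
+h\|\omega_j\|^p_{L^p(\Jb)}\Bigr).
\end{equation*}
Apply this $k$ times, starting from the innermost integral.
\end{proof}

Iterating It\^o's formula gives
\begin{equation}\label{eq:exp}
\begin{gathered}
\varphi_h(y)=\hat\varphi^\wl(y)+I_{n+1}\bigl(F(y)\bigr)+r(y),\\
|Er(y)|\leq Ch^{n+1}\jp y,\qquad E|r(y)|^p\leq Ch^{n+2}\jp y^p\quad(p\geq2).
\end{gathered}
\end{equation}
Indeed $r=I_{n+1}(F_{n+1}-F)+I_{n+2}(F_{n+2}(y_{t_1-}))$, so
Lemma~\ref{lem:mom} bounds its moments. Only words consisting entirely of
zeros contribute to its mean. Next, an integral with $j$ non-zero letters
lies in the $j$th Wiener--Poisson chaos. Hence for $g\in L^2(\Ab^{n+1})$,
$f\in L^2(\Ab_0^k)$ and $k\leq n+1$,
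\begin{equation}\label{eq:orth}
E\bigl[I_{n+1}(g)I_k(f)\bigr]
=\delta_{k,n+1}\frac{h^{n+1}}{(n+1)!}\,\langle g,f\rangle_{L^2(\Ab^{n+1})}.
\end{equation}

\begin{definition}[Data and minimal error]
Let $\cG_h$ be the completed $\sigma$-field generated by the $I_k(f)$ with
$k\leq n$ and $f\in L^2(\Ab_0^k)$. Let $\cG$ be generated by the copies of
$\cG_h$ on all $M$ steps. The minimal error is
\begin{equation*}
\cE_n(h)\coloneqq\inf_{Y\ \cG\text{-measurable}}E|y_T-Y|^2
=E\bigl|y_T-E[y_T\,|\,\cG]\bigr|^2 .
\end{equation*}
\end{definition}

\begin{remark}[Power brackets]
The letter $i^{(p)}$ of~\cite{CEMW} corresponds to the function $v^p$ on the
$i$th copy of $\R\setminus\{0\}$. Thus $\cG_h$ contains all the integrals
simulated there. It is generated by them whenever the powers $v^p$,
$p\geq1$, span a dense subspace of $L^2(\Jb)$, for instance when the drivers
have exponential moments. Working with kernels means that we need no
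analyticity assumption.
\end{remark}

\section{Lie projection integrator}\label{sec:lie}
Call a kernel elementary if it is a tensor product of functions that lie in
$L^p(\Ab_0)$ for all $2\leq p<\infty$. For such kernels It\^o's product
rule, in its quasi-shuffle form~\cite{CEMW14}, gives
\begin{equation}\label{eq:qs}
I_j(f)I_k(g)=I_{j+k}(f\sh g)
+\text{shorter integrals of elementary kernels}.
\end{equation}
Here $\sh$ is the shuffle product. The shuffle is called proper if
$j,k\geq1$.

\begin{definition}[Polynomial integrators]
Let $\mathcal P_h$ be the closed span in $L^2$ of the constants and the
products $I_{k_1}(f_1)\cdots I_{k_j}(f_j)$, where the $f_i$ are elementary,
each $k_i\leq n$ and $\sum k_i\leq n+1$. A one-step map $\hat\varphi$ is
polynomial if the components of $\hat\varphi(y)$ lie in $\mathcal P_h$ for
all $y$ and $h$.
\end{definition}
The coefficients may depend arbitrarily on $y$, $h$ and the system. The
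class contains the Taylor scheme, the antisymmetric sign reverse integrator
and the direct map-truncate-invert schemes of~\cite{CEMW} truncated by word
length.

The symmetric group $\mathfrak S_{n+1}$ acts unitarily on
$L^2(\Ab^{n+1})=L^2(\Ab)^{\otimes(n+1)}$. Let
$\vartheta\in\mathbb Q[\mathfrak S_{n+1}]$ be the Dynkin idempotent,
\begin{equation*}
\vartheta(f_1\otimes\cdots\otimes f_{n+1})
=\tfrac1{n+1}[\cdots[[f_1,f_2],f_3],\ldots,f_{n+1}].
\end{equation*}
The next lemma collects known facts. The formula in it is that of Kerzman \&
Stein~\cite{KS}, applied to $\vartheta$.

\begin{lemma}[Orthogonal Lie projector]\label{lem:pi}
The element $\Pi\coloneqq\vartheta(\id+\vartheta-\vartheta^*)^{-1}$ of
$\mathbb Q[\mathfrak S_{n+1}]$ acts as the orthogonal projection onto the
closed span of the Lie brackets. Its kernel is the closed span of the proper
shuffles of elementary kernels on $\Ab$.
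\end{lemma}
\begin{proof}
The range of $\vartheta$ is the closed span of the Lie brackets
\cite[Theorem~1.4]{Reu}. Let $P$ be the orthogonal projection onto it. Then
$P\vartheta=\vartheta$ and $\vartheta P=P$, so $P\vartheta^*=P$ and
$P(\id+\vartheta-\vartheta^*)=\vartheta$. The element
$\vartheta-\vartheta^*$ is skew-symmetric in the regular representation, so
$\id+\vartheta-\vartheta^*$ is invertible in the group algebra. Hence
$P=\Pi$. By Ree's theorem \cite[Theorem~3.1]{Reu}, the homogeneous Lie
polynomials form the orthogonal complement of the proper shuffles. Applying
this to an orthonormal basis of $L^2(\Ab)$ made of elementary functions
identifies the kernel.
\end{proof}

\begin{definition}[Lie projection integrator]
We set
\begin{equation*}
\hat\varphi^\Lie(y)\coloneqq
\hat\varphi^\wl(y)+I_{n+1}\bigl((\id-\Pi)F(y)\bigr).
\end{equation*}
\end{definition}

\begin{theorem}[Optimal polynomial integrator]\label{th:lie}
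For every $n\geq1$ the Lie projection integrator is polynomial, and every
polynomial integrator $\hat\varphi$ satisfies
\begin{equation*}
\|\varphi_h(y)-\hat\varphi(y)\|_{L^2}
=\Bigl(\frac{h^{n+1}}{(n+1)!}\|\Pi F(y)\|^2
+\|\hat\varphi(y)-\hat\varphi^\Lie(y)\|_{L^2}^2\Bigr)^{1/2}
+O\bigl(h^{(n+2)/2}\jp y\bigr),
\end{equation*}
uniformly in $\hat\varphi$. Thus $\hat\varphi^\Lie$ has the smallest leading
local error in the class. Any other polynomial integrator with this property
differs from it by $o(h^{(n+1)/2})$ in $L^2$.
\end{theorem}
\begin{proof}
By~\eqref{eq:qs}, $\mathcal P_h$ is the closed span of the integrals of
length at most $n$ and the $I_{n+1}(f)$ with $f$ a proper shuffle. The
restriction of a proper shuffle to $\Ab^{n+1}$ is again a proper shuffle.
Lemma~\ref{lem:pi} and~\eqref{eq:orth} now show that $\hat\varphi^\Lie$ is
polynomial and that $I_{n+1}(\Pi F)$ is orthogonal to $\mathcal P_h$.
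By~\eqref{eq:exp},
\begin{equation*}
\varphi_h-\hat\varphi-r=I_{n+1}(\Pi F)+(\hat\varphi^\Lie-\hat\varphi).
\end{equation*}
The result follows from Pythagoras' theorem and the bound on $r$.
\end{proof}

\begin{remark}[Lie projection integrator in practice]
The rational coefficients of $\Pi$ depend only on $n$. Let
$\mathfrak J^{k}$ cut a word into $k$ non-empty factors in all possible ways
and shuffle them. The convolution logarithm
$\sum_{k\geq1}(-1)^{k+1}\mathfrak J^k/k$ annihilates proper shuffles
\cite[Chapter~3]{Reu}. Hence
$\id-\Pi=\sum_{k=2}^{n+1}\frac{(-1)^k}{k}\mathfrak J^k\circ(\id-\Pi)$.
Together with~\eqref{eq:qs}, this writes the correction as an explicit
polynomial in integrals that have already been simulated.
\end{remark}

\section{Conditional expectations of iterated integrals}\label{sec:cond}
We now allow arbitrary functions of the data. The part of the leading
remainder that none of them can capture is
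\begin{equation}\label{eq:eps}
\eps(y)\coloneqq
I_{n+1}\bigl(F(y)\bigr)-E\bigl[I_{n+1}\bigl(F(y)\bigr)\,\big|\,\cG_h\bigr].
\end{equation}
We begin with a case in which it vanishes.

\begin{lemma}[Infinite activity]\label{lem:inf}
If $n\geq2$ and $\rho(\Jb)=\infty$, then the whole driving path on $[0,h]$
is $\cG_h$-measurable.
\end{lemma}
\begin{proof}
Let $\mathcal X$ consist of the $W^i$ and the multiples of the processes
$Z([0,t]\times B)$, where $B\subset\Jb$ is bounded away from $v=0$. Choose
$\delta_j\downarrow0$ so that the sets
$B_j=\{\delta_{j+1}<|v|\leq\delta_j\}$ have $\rho(B_j)\geq1$. Put
$U^j_t=\rho(B_j)^{-1/2}Z([0,t]\times B_j)$. For bounded deterministic $g$,
the fourth moments of $\int_0^hg\,\rd U^j$ are bounded uniformly in $j$.

We show by induction on $p$ that $\int_0^ht^p\,\rd X_t$ is
$\cG_h$-measurable for every $X\in\mathcal X$. This is clear for $p=0$.
Suppose it holds for $p$, and fix $X$. The variables
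\begin{equation*}
\int_0^hX_{t-}\,\rd U^j_t\cdot\int_0^ht^p\,\rd U^j_t
\end{equation*}
are $\cG_h$-measurable. For all large $j$, and conditionally on $X$, they
are independent with bounded variance and mean $\int_0^hX_tt^p\,\rd t$. By
the law of large numbers this mean is $\cG_h$-measurable. Integration by
parts gives the claim for $p+1$. Finally, $X_h$ and the moments
$\int_0^hX_tt^p\,\rd t$ determine the c\`adl\`ag path $X$.
\end{proof}

This recovery uses infinitely many double integrals. For infinite activity
and $n\geq2$, Theorem~\ref{th:lie} is therefore the result of practical
interest.

Next fix $\delta\geq0$ such that $\Jb_\delta=\{(i,v):|v|>\delta\}$ has
finite measure. Let $\cN$ be the number of jumps in $[0,h]$ with letters in
$\Jb_\delta$, and let $z_1\cdots z_\cN$ list these letters in order of
occurrence. For finite activity we always take $\delta=0$.

\begin{lemma}[Large values of an iterated integral]\label{lem:count}
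Let $k\geq2$, and let $f$ be supported on $\Ab^k$ with
$|f|\leq\omega^{\otimes k}$. Then
\begin{equation*}
E\bigl|I_k(f)-1_{\{\cN=k\}}f(z_1\cdots z_k)\bigr|^4
\leq(\eta_\delta+C_\delta h)h^k .
\end{equation*}
Here $\eta_\delta\to0$ as $\delta\to0$, and $\eta_0=0$ for finite activity.
If $f$ is supported on $\Jb^k$, the second moment obeys the same bound.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mom}, the words containing a Wiener letter contribute
$O(h^{k+1})$ to the fourth moment. The words containing a letter of
$\Jb\setminus\Jb_\delta$ contribute at most $\eta_\delta h^k$ to either
moment. On $\Jb_\delta^k$, expand each factor $Z=Q-\rd t\,\rho$. A term with
$j$ factors $Q$ is bounded by
$C_\delta h^{k-j}1_{\{\cN\geq j\}}(\sum_i\omega(z_i))^j$. For $j<k$ and
$p\geq2$ its $p$th moment is at most
$C_\delta h^{p(k-j)+j}\leq C_\delta h^{k+1}$. The term with $j=k$ equals
$1_{\{\cN=k\}}f(z_1\cdots z_k)$ outside the event $\{\cN>k\}$, and this
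event contributes at most $C_\delta h^{k+1}$.
\end{proof}

For the rest of this section, $n\geq2$ and the activity is finite. Since
time is a letter, $\cG_h$ is then also generated by the uncompensated
integrals of length at most $n$, in which $Q$ replaces $Q-\rd t\,\rho$. The
next proof uses an easy case of the reconstruction of a word from its
subwords; see~\cite{MMSSS} for the general problem.

\begin{lemma}[Order of the jumps]\label{lem:order}
The number $\cN$ is $\cG_h$-measurable, and on $\{\cN\leq n+1\}$ so is the
word $z_1\cdots z_\cN$. Consequently $E|\eps(y)|^4\leq Ch^{n+2}\jp y^4$.
\end{lemma}
\begin{proof}
For $k\leq n$, the uncompensated integrals over $\Jb^k$ give the multiset of
subwords of length $k$ of $z_1\cdots z_\cN$. This determines $\cN$, and it
determines the word when $\cN\leq n$. Suppose $\cN=n+1$. The $j$th letters
of the subwords of length $n$ form the measure
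$(n+1-j)\delta_{z_j}+j\delta_{z_{j+1}}$. As $n\geq2$, the case $j=1$
identifies $z_1$ as the letter of largest mass. The cases $j=1,\ldots,n$
then give $z_2,\ldots,z_{n+1}$ in turn.

We may thus subtract $1_{\{\cN=n+1\}}F(y;z_1\cdots z_{n+1})$ from
$I_{n+1}(F(y))$ without changing $\eps(y)$. Conditional expectation is a
contraction in $L^4$, so Lemma~\ref{lem:count} gives the bound.
\end{proof}

To describe $\eps$ on $\{\cN=\nu\}$, where $0\leq\nu\leq n$, we rescale the
step to $[0,1]$ and put $m=n+1-\nu$. Then $W$ is a standard Wiener process
and the jump times $\tau_1<\cdots<\tau_\nu$ are uniform order statistics.
The process, the times and the jump letters are mutually independent.

Let $g(t)=\sum_ug_u(t)u$ be the series of iterated Stratonovich integrals of
$(t,W)$, indexed by words in $0,\ldots,d$. Let $L_k(t)$ be the part of
$\log g(t)$ of length $k$, and let $\Lambda_k(t)$ be the part of $L_k(t)$
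free of the letter $0$. Then $\Lambda_k(t)$ lies in the space $\fL_k$ of Lie
polynomials of degree $k$ in $1,\ldots,d$. For a fixed word
$z_1\cdots z_\nu$ put
\begin{equation}\label{eq:Sigma}
\Sigma\coloneqq\bigl(1+g(\tau_1)z_1g(\tau_1)^{-1}\bigr)\cdots
\bigl(1+g(\tau_\nu)z_\nu g(\tau_\nu)^{-1}\bigr)\,g(1).
\end{equation}
Call a random variable \emph{known} if it is almost surely a function of the
coefficients in $\Sigma$ of the words of length at most $n$.

\begin{definition}[Unresolved Lie elements]
Let $\cD_\nu$ be the $\sigma$-field of known variables in the case
$z_1=\cdots=z_\nu$. With $\gamma_j=(-1)^{j-1}\binom{\nu-1}{j-1}$, set
\begin{equation*}
\Xi_0=\Lambda_{n+1}(1),\qquad
\Xi_\nu=|\gamma|^{-2}\sum_{j=1}^\nu\gamma_j\Lambda_m(\tau_j)\quad(\nu\geq1),
\qquad \xi_\nu=\Xi_\nu-E[\Xi_\nu\,|\,\cD_\nu].
\end{equation*}
The law of $\xi_\nu\in\fL_m$ depends only on $n$, $d$ and $\nu$. We also
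write $[\zeta,z]_0=\zeta$ and $[\zeta,z]_\nu=[[\zeta,z]_{\nu-1},z]$.
\end{definition}

\begin{proposition}[Leading unresolved term]\label{prop:lead}
Conditionally on $\cN=\nu\leq n$, as $h\to0$,
\begin{equation*}
h^{-m/2}\eps(y)\longrightarrow
1_{\{z_1=\cdots=z_\nu\}}\,F\bigl(y;[\xi_\nu,z_1]_\nu\bigr)
\qquad\text{in }L^2 .
\end{equation*}
For $\nu=0$ the limit is $F(y;\xi_0)$.
\end{proposition}
\begin{proof}
Let $\psi$ be the algebra automorphism that replaces the letter $0$ by
$0-\frac12\sum_{i=1}^dii$ and fixes all other letters. It converts
Stratonovich series into It\^o series. By Chen's relation, $\psi(\Sigma)$ is
the series of uncompensated It\^o integrals. Both $\psi$ and its inverse
preserve the ideal of words longer than $n$, and rescaling multiplies each
coefficient by a power of $h$. So on $\{\cN=\nu\}$ the field $\cG_h$ is
generated by $z_1\cdots z_\nu$ and the known variables, whatever the value
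of $h$.

Expand $Z=Q-\rd t\,\rho$ in $I_{n+1}(F)$. A term with $j\leq\nu$ factors $Q$
and $k$ factors $\rd t$ scales as $h^{(n+1-j+k)/2}$. Hence
$h^{-m/2}I_{n+1}(F)$ converges in $L^2$ to the sum of the terms with $j=\nu$
and $k=0$, which is
\begin{equation*}
X\coloneqq F\Bigl(y;\psi\bigl(g(\tau_1)z_1g(\tau_1)^{-1}\cdots
g(\tau_\nu)z_\nu g(\tau_\nu)^{-1}g(1)\bigr)\Bigr).
\end{equation*}
It remains to compute $X$ modulo known variables. The $L_k(1)$ with
$k\leq n$ are known, which settles $\nu=0$. Suppose $\nu\geq1$. Using
$gzg^{-1}=\exp(\operatorname{ad}\log g)z$ we find
\begin{equation}\label{eq:X}
X=\sum_{j=1}^\nu
F\bigl(y;z_1\cdots z_{j-1}[\Lambda_m(\tau_j),z_j]z_{j+1}\cdots z_\nu\bigr)+X',
\end{equation}
where $X'$ is a polynomial in the $L_k(\tau_j)$ with $k<m$ and the $L_k(1)$
with $k\leq m$.

Suppose the letter $z$ occurs $\mu$ times, at times $t_1<\cdots<t_\mu$. For
a word $u$ in $0,\ldots,d$, the coefficient of $uz^{k+1}$ in $\Sigma$ is
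$\sum_j\binom{\mu-j}{k}g_u(t_j)$. So for every polynomial $P$,
\begin{equation}\label{eq:known}
\sum_{j=1}^\mu P(j)\,g_u(t_j)\quad\text{is known if}\quad
\deg P+|u|\leq n-1 .
\end{equation}
By the shuffle identity, the coordinates of $L_k(t)$ and of $tL_{k-1}(t)$
are linear combinations of the $g_u(t)$ with $|u|=k$. Polynomials of degree
at most $\mu-1$ can isolate any single $j$. Hence $L_k(t_j)$ is known for
$k\leq n-\mu$. As $\mu\leq\nu$, this shows that $X'$ is known. If the jump
letters are not all equal, then $\mu\leq\nu-1$ for each of them, and $X$
itself is known.

Suppose finally that all the letters equal $z$. The vectors $(P(j))_j$ with
$\deg P\leq\nu-2$ form the orthogonal complement of $\gamma$.
By~\eqref{eq:known},
\begin{equation}\label{eq:mod}
L_m(\tau_j)-\gamma_j|\gamma|^{-2}\sum_i\gamma_iL_m(\tau_i)
\quad\text{is known for each }j.
\end{equation}
In particular $\Lambda_m(\tau_j)-\gamma_j\Xi_\nu$ is known. Since
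$\sum_j\gamma_jz^{j-1}[\zeta,z]z^{\nu-j}=[\zeta,z]_\nu$,
equation~\eqref{eq:X} shows that $X-F(y;[\Xi_\nu,z]_\nu)$ is known.
\end{proof}

\begin{proposition}[Surviving terms]\label{prop:xi}
Put $\nu_*=3$ if $n=3$ and $\nu_*=2$ otherwise. If $\nu_*<\nu\leq n$, then
$\xi_\nu=0$. If $\nu\leq\nu_*$, then the covariance of $\xi_\nu$ is positive
definite on $\fL_{n+1-\nu}$.
\end{proposition}
\begin{proof}
All jump letters equal $z$ in this proof. First let $\nu_*<\nu\leq n$, so
that $\nu\geq3$ and $n\geq4$. We claim that the jump times are known. If
$\nu<n$, this holds because $L_1(\tau_j)$ is known. If $\nu=n$,
then~\eqref{eq:mod} gives $\tau=\tau^\circ+\lambda\gamma$ with $\tau^\circ$
known and $\lambda$ a random scalar. Put $P(j)=j-(\nu+1)/2$. By symmetry
$\sum_jP(j)\gamma_j^2=0$, so
\begin{equation*}
\sum_jP(j)\tau_j^2
=\sum_jP(j)(\tau_j^\circ)^2+2\lambda\sum_jP(j)\gamma_j\tau_j^\circ .
\end{equation*}
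The left side is known by~\eqref{eq:known}, because $3\leq n-1$. The last
sum is known and equals $\sum_jP(j)\gamma_j\tau_j$, which is almost surely
non-zero. Hence $\lambda$ is known, proving the claim. Now $m+1\leq n-1$, so
$\sum_j\tau_j\Lambda_m(\tau_j)$ is known by~\eqref{eq:known}. It differs
from $(\sum_j\gamma_j\tau_j)\Xi_\nu$ by a known variable, and
$\sum_j\gamma_j\tau_j\neq0$ almost surely. Thus $\Xi_\nu$ is known and
$\xi_\nu=0$.

Now let $\nu\leq\nu_*$. We must show that no non-zero linear functional of
$\Xi_\nu$ is known. Regard $g(t)$ as a diffusion on the free nilpotent group
of step $n+1$ over $0,\ldots,d$, in the coordinates $(L_1,\ldots,L_{n+1})$.
Write $x^0$ for the coefficient of the letter $0$, so that $x^0(g(t))=t$.
The left-invariant fields $X_0,\ldots,X_d$ generate the Lie algebra. By
H\"ormander's theorem~\cite{Hor}, $\frac12\sum_{i\geq1}X_i^2-X_0$ is
hypoelliptic. It annihilates the occupation measure of $g$ on $\{x^0>0\}$,
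so this measure has a smooth density $p$ there. The restriction of $p$ to
$\{x^0=t\}$ is the density of $g(t)$ for almost every $t$, and by scaling
for every $t>0$. Left translations preserve Lebesgue measure. Therefore
$(g(\tau_1),\ldots,g(\tau_\nu),g(1))$ has the continuous density
\begin{equation}\label{eq:dens}
\nu!\,p(x_1)\,p(x_1^{-1}x_2)\cdots p(x_\nu^{-1}x_{\nu+1})
\qquad\text{on}\quad\{0<x_1^0<\cdots<x^0_{\nu+1}=1\}.
\end{equation}

Suppose $\nu\leq2$ and let $\zeta\in\fL_m$. Add $\gamma_j\zeta$ to each
$L_m(\tau_j)$, or add $\zeta$ to $L_{n+1}(1)$ if $\nu=0$. This translation
adds $\zeta$ to $\Xi_\nu$. It leaves $\Sigma$ unchanged up to length $n$.
For $\nu\leq1$ all changes have length at least $n+1$, and for $\nu=2$ the
change at length $n$ is $(\gamma_1+\gamma_2)[\zeta,z]=0$. The data thus
depend only on linear coordinates complementary to $\Xi_\nu$. Since the
joint law has a density, no non-zero linear functional of $\Xi_\nu$ is
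known.

Suppose finally that $\nu=n=3$, so $\gamma=(1,-2,1)$. By~\eqref{eq:Sigma}
the data are functions of
\begin{equation*}
g(1),\qquad \sum_jL_2(\tau_j),\qquad \sum_jL_1(\tau_j)^{\otimes2},\qquad
\sum_jL_1(\tau_j),\qquad \sum_jjL_1(\tau_j).
\end{equation*}
All of these are invariant under the orthogonal reflection
\begin{equation*}
L_1(\tau_j)\mapsto L_1(\tau_j)-\tfrac13\gamma_j\sum_i\gamma_iL_1(\tau_i),
\end{equation*}
which fixes the other coordinates and sends $\Xi_3$ to $-\Xi_3$. Choose a
group element $x$ with time coordinate $\frac14$ and $p(x)>0$. The
reflection fixes the point $(x,x^2,x^3,x^4)$ formed from its powers, and
\eqref{eq:dens} is positive on a ball about that point. A known linear
functional of $\Xi_3$ would equal its own negative almost everywhere on this
ball, so it would be zero.
\end{proof}

\section{Global error analysis}\label{sec:global}
A subscript $k$ on a one-step quantity denotes its copy on $[kh,(k+1)h]$. We
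write $E_k$ for expectation conditional on the path up to time $kh$. For $K$
determined by that path, $X\preceq K$ means that $|E_kX|\leq ChK$ and
$E_k|X|^p\leq C_phK^p$ for all $p\geq2$. The next lemma is an $L^p$ form of
the argument behind Milstein's convergence theorem~\cite{Mil}.

\begin{lemma}[Accumulation of errors]\label{lem:acc}
Let $p\geq2$, let $x_0$ be deterministic, and let
$x_{k+1}=x_k+\alpha_k+\beta_k$. Suppose $\alpha_k$ and $\beta_k$ are
determined by time $(k+1)h$, and $\alpha_k\preceq|x_k|$. Then
$\max_{k\leq M}E|x_k|^p\leq C(|x_0|^p+B)$, where
\begin{equation*}
B=\max_{k<M}\Bigl(h^{-p}E|E_k\beta_k|^p
+h^{-p/2}E\bigl(E_k|\beta_k|^2\bigr)^{p/2}+h^{-1}E|\beta_k|^p\Bigr).
\end{equation*}
\end{lemma}
\begin{proof}
Split $\alpha_k+\beta_k$ into its conditional mean and a martingale
difference $\Delta_k$. The Burkholder--Rosenthal inequality~\cite{Bur}
states that
\begin{equation*}
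E\Bigl|\sum_k\Delta_k\Bigr|^p
\leq CE\Bigl(\sum_kE_k|\Delta_k|^2\Bigr)^{p/2}+C\sum_kE|\Delta_k|^p .
\end{equation*}
With H\"older's inequality this gives
$E|x_j|^p\leq C(|x_0|^p+B)+Ch\sum_{k<j}E|x_k|^p$. Now apply Gronwall's
lemma.
\end{proof}

\begin{definition}[Regular integrators]
A one-step map is regular if it has the form
\begin{equation*}
\hat\varphi(y)=y+G(y),\qquad
G(y)=I_1\bigl(F_1(y)\bigr)+\sum_{j=2}^{n+1}\cT_j\bigl(F_j(y)\bigr).
\end{equation*}
Here the $\cT_j$ are linear maps from kernels to functionals of the noise on
$[0,h]$. They must satisfy $|E\cT_j(f)|\leq Ch^{3/2}$ and
$E|\cT_j(f)|^p\leq C_ph^2$ for all $p\geq2$ and
$|f|\leq\omega^{\otimes j}$. We write $G'$ for the matrix obtained from $G$
by replacing each $F_j$ with $\nabla F_j$.
\end{definition}

The Lie projection integrator is regular by Lemma~\ref{lem:mom}. For any
regular map, Assumption~\ref{ass} gives
\begin{equation}\label{eq:reg}
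\begin{gathered}
G(y)\preceq\jp y,\qquad G'(y)\preceq1,\qquad G(x)-G(y)\preceq|x-y|,\\
G'(x)-G'(y)\preceq|x-y|,\qquad G(x)-G(y)-G'(y)(x-y)\preceq|x-y|^2 .
\end{gathered}
\end{equation}
We take jointly measurable versions of all random fields. Let
$\hat y_{k+1}=\hat\varphi_k(\hat y_k)$ with $\hat y_0=y_0$, and let
\begin{equation*}
\hat Y_{k,j}=\bigl(\id+G'_{j-1}(\hat y_{j-1})\bigr)\cdots
\bigl(\id+G'_k(\hat y_k)\bigr),\qquad \hat Y_{k,k}=\id .
\end{equation*}
By Lemma~\ref{lem:acc}, in every $L^p$ the $\hat y_k$ are bounded by
$C\jp{y_0}$ and Lipschitz in $y_0$, and the $\hat Y_{k,j}$ are bounded. We
define
\begin{equation*}
\Gamma_t(y)\coloneqq E\bigl[\nabla\varphi_t(y)^{\mathrm T}\nabla\varphi_t(y)\bigr],
\qquad
\hat\Gamma_j(y_0)\coloneqq E\bigl[\hat Y_{0,j}^{\mathrm T}\hat Y_{0,j}\bigr],
\qquad |x|^2_\Gamma\coloneqq x^{\mathrm T}\Gamma x .
\end{equation*}
Both matrices are uniformly bounded, and $\Gamma$ is continuous.

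\begin{proposition}[Linearized global error]\label{prop:lin}
Let $\cH_h\supseteq\cG_h$ be a $\sigma$-field of events of the noise on
$[0,h]$, and let $\cH$ be generated by its copies on all steps. Let
$\hat\varphi$ be regular, with every $\cT_j(f)$ being $\cH_h$-measurable.
Suppose that $\varphi_h-\hat\varphi=\eps+r$ for some random fields $\eps$
and $r$ which satisfy, for some $\eta\in[h,1]$,
\begin{gather*}
E[\eps(y)\,|\,\cH_h]=0,\qquad E|\eps(y)|^2\leq Ch^{n+1}\jp y^2,\qquad
E|\eps(x)-\eps(y)|^2\leq Ch^{n+1}|x-y|^2,\\
|Er(y)|\leq Ch^{n+1}\jp y,\qquad E|r(y)|^2\leq C\eta h^{n+1}\jp y^2,\\
E|\eps(y)|^4+E|r(y)|^4\leq C\eta h^{n+1}\jp y^4 .
\end{gather*}
Put $q_j(y)=E|\eps(y)|^2_{\hat\Gamma_j(\hat\varphi(y))}$. Then:
\begin{enumerate}
\item[(a)] $E\bigl|\hat y_M-E[y_T\,|\,\cH]\bigr|^2\leq C\eta h^n$;
\item[(b)] $E\bigl|y_T-E[y_T\,|\,\cH]\bigr|^2
=\sum_{k<M}Eq_{M-k-1}(\hat y_k)+O(\eta^{1/2}h^n)$;
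\item[(c)] $\hat\Gamma_j(x)\to\Gamma_t(y)$ whenever $h\to0$, $jh\to t$ and
$x\to y$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $e_k=y_{kh}-\hat y_k$. Apply Lemma~\ref{lem:acc} with
$\alpha_k=G_k(y_{kh})-G_k(\hat y_k)$ and $\beta_k=(\eps_k+r_k)(y_{kh})$.
This gives
\begin{equation}\label{eq:ek}
E|e_k|^2\leq Ch^n\jp{y_0}^2,\qquad
E|e_k|^4\leq C(h^{2n}+\eta h^n)\jp{y_0}^4\leq C\eta h^n\jp{y_0}^4 .
\end{equation}
Define $\tilde e_j=\sum_{k<j}\hat Y_{k+1,j}\,\eps_k(\hat y_k)$. Then
$x_k=e_k-\tilde e_k$ satisfies the recursion of Lemma~\ref{lem:acc} with
$\alpha_k=G'_k(\hat y_k)x_k$ and
\begin{equation*}
\beta_k=\bigl[G_k(y_{kh})-G_k(\hat y_k)-G'_k(\hat y_k)e_k\bigr]
+\bigl[\eps_k(y_{kh})-\eps_k(\hat y_k)\bigr]+r_k(y_{kh}).
\end{equation*}
The first bracket is $\preceq|e_k|^2$ by~\eqref{eq:reg}, and the second has
zero conditional mean. So for fixed $y_0$,
\begin{equation*}
E|e_M-\tilde e_M|^2
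\leq C\max_k\bigl(E|e_k|^4+h^nE|e_k|^2\bigr)+C(h^{2n}+\eta h^n)
\leq C\eta h^n .
\end{equation*}
Conditionally on $\cH$, the $\hat y_k$ and $\hat Y_{k,j}$ are constants,
while the $\eps_k(\hat y_k)$ are independent and centred. Hence
$E[\tilde e_M\,|\,\cH]=0$, which gives~(a). For the same reason
\begin{equation*}
E|\tilde e_M|^2=\sum_{k<M}E\bigl|\hat Y_{k+1,M}\,\eps_k(\hat y_k)\bigr|^2
=\sum_{k<M}Eq_{M-k-1}(\hat y_k)=O(h^n),
\end{equation*}
which gives~(b).

For~(c), the Jacobian $Y_t=\nabla\varphi_t(y_0)$ solves
$\rd Y_t=\int\nabla F_1(y_{t-};a)Y_{t-}\,Z(\rd t,\rd a)$. The integrand
differs from its initial value by at most $C\omega(a)t^{1/2}\jp{y_0}$ in
$L^2$. It follows that $R(y)=\nabla\varphi_h(y)-\id-G'(y)$ has mean
$O(h^{3/2}\jp y)$ and second moment $O(h^2\jp y^2)$. Apply
Lemma~\ref{lem:acc} to $x_k=Y_{kh}-\hat Y_{0,k}$, with
$\alpha_k=G'_k(\hat y_k)x_k$ and
$\beta_k=\bigl(G'_k(y_{kh})-G'_k(\hat y_k)+R_k(y_{kh})\bigr)Y_{kh}$. By the
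Cauchy--Schwarz inequality and~\eqref{eq:ek},
\begin{equation*}
E|x_j|^2\leq C\max_kE\bigl[(|e_k|^2+h\jp{y_{kh}}^2)|Y_{kh}|^2\bigr]
\leq Ch^{1/2}\jp{y_0}^2 .
\end{equation*}
Since $\Gamma$ is continuous, (c) follows.
\end{proof}

\begin{remark}[Passing to the limit]\label{rmk:limit}
Suppose that $h^{-n-1}q_j(x)\to q(t,y)$ whenever $h\to0$, $jh\to t$ and
$x\to y$. We have $q_j(x)\leq Ch^{n+1}\jp x^2$, and
$\hat y_{\lfloor t/h\rfloor}\to y_t$ in $L^2$. Dominated convergence
therefore gives
\begin{equation*}
h^{-n}\sum_{k<M}Eq_{M-k-1}(\hat y_k)\longrightarrow
\int_0^TEq(T-t,y_t)\,\rd t .
\end{equation*}
\end{remark}

\begin{remark}[Convergence of the Lie projection integrator]\label{rmk:conv}
The first bound in~\eqref{eq:ek} used only the mean and second moment of the
local error. By~\eqref{eq:exp} it also holds for $\hat\varphi^\Lie$.
\end{remark}

\section{Asymptotically efficient integrator}\label{sec:main}
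Order $\Jb$ lexicographically. For $z,z'\in\Jb$ let $\chi(zz')=1$ if $z<z'$
and $\chi(zz')=-1$ if $z>z'$. Let $\chi=0$ on all other words of length two.
When $n=1$ the kernel $\Pi F$ is the antisymmetric part of $F$. The
pointwise product $\chi\,\Pi F$ is then symmetric, so its integral lies in
$\mathcal P_h$.

\begin{definition}[Optimal integrator]
For $n\geq2$, let $y_T^\opt$ be the result of $M$ steps of
\begin{equation*}
\hat\varphi^\opt(y)\coloneqq\hat\varphi^\Lie(y)
+E\bigl[I_{n+1}\bigl(\Pi F(y)\bigr)\,\big|\,\cG_h\bigr].
\end{equation*}
For $n=1$, let $y_T^\opt=\frac12(\hat y^+_M+\hat y^-_M)$, where
$\hat y^\pm$ are the trajectories of the two maps
\begin{equation*}
\hat\varphi^\pm(y)\coloneqq\hat\varphi^\Lie(y)\pm I_2\bigl(\chi\,\Pi F(y)\bigr),
\end{equation*}
computed from the same data.
\end{definition}
In a step with two jumps, $\hat\varphi^+$ and $\hat\varphi^-$ apply them, to
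leading order, in opposite orders. The averaging resembles the antithetic
treatment of L\'evy areas by Giles \& Szpruch~\cite{GS}.

\begin{theorem}[Main result: optimality among all methods]\label{th:main}
Let $n\geq1$, and let the system~\eqref{eq:sde} satisfy
Assumption~\ref{ass}.

\textup{(a)} The approximation $y_T^\opt$ is $\cG$-measurable, and
\begin{equation*}
E\bigl|y_T-y_T^\opt\bigr|^2=\cE_n(h)+o(h^n).
\end{equation*}
For $n\geq2$ the last term is $O(h^{n+1})$.

\textup{(b)} The limit $c_n=\lim_{h\to0}h^{-n}\cE_n(h)$ exists and is
finite. For $n\geq2$ and infinite activity, $\cE_n(h)=0$ for all $h$. For
$n\geq2$ and finite activity,
\begin{multline}\label{eq:cn}
c_n=\int_0^TE\Bigl[\,\bigl|F(y_t;\xi_0)\bigr|^2_{\Gamma_{T-t}(y_t)}\\
+\sum_{\nu=1}^{\nu_*}\frac1{\nu!}\int_\Jb
\bigl|F\bigl(y_t;[\xi_\nu,z]_\nu\bigr)\bigr|^2_{\Gamma_{T-t}(\theta_z^\nu y_t)}
\,\rho(\{z\})^{\nu-1}\rho(\rd z)\Bigr]\rd t ,
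\end{multline}
where the $\xi_\nu$ are independent of the solution and $0^0=1$. For $n=1$
and any activity,
\begin{multline}\label{eq:c1}
c_1=\int_0^TE\Bigl[\,\frac18\sum_{i,j=1}^d
\bigl|F(y_t;[i,j])\bigr|^2_{\Gamma_{T-t}(y_t)}
+\frac14\sum_{i=1}^d\int_\Jb
\bigl|F(y_t;[i,z])\bigr|^2_{\Gamma_{T-t}(\theta_zy_t)}\,\rho(\rd z)\\
+\frac18\int_{\Jb^2}\bigl|\varphi_{t,T}(\theta_z\theta_{z'}y_t)
-\varphi_{t,T}(\theta_{z'}\theta_zy_t)\bigr|^2
\rho(\rd z)\rho(\rd z')\Bigr]\rd t .
\end{multline}
\end{theorem}

\begin{proof}
Measurability is clear from the definition. By Pythagoras' theorem, the last
term in~(a) equals $E|y_T^\opt-E[y_T\,|\,\cG]|^2$.

\smallskip
\emph{The case $n\geq2$.} Since $I_{n+1}((\id-\Pi)F)$ is
$\cG_h$-measurable, we have $\varphi_h-\hat\varphi^\opt=\eps+r$, with $\eps$
from~\eqref{eq:eps} and $r$ from~\eqref{eq:exp}. We apply
Proposition~\ref{prop:lin} with $\cH_h=\cG_h$ and $\eta=h$. Regularity and
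the second moment bounds on $\eps$ follow from Lemma~\ref{lem:mom}. The
fourth moment bound is Lemma~\ref{lem:order} for finite activity. For
infinite activity Lemma~\ref{lem:inf} gives $\eps=0$ and $\cE_n(h)=0$. This
proves~(a), and it proves~(b) for infinite activity.

Now let the activity be finite, and let $h\to0$, $jh\to t$ and $x\to y$. In
$q_j(x)$ we may replace $\eps(x)$ by $\eps(y)$ at a cost $o(h^{n+1})$. By
the Cauchy--Schwarz inequality, the event $\{\cN>n\}$ contributes at most
$C(h^{n+2}h^{n+1})^{1/2}=o(h^{n+1})$. On $\{\cN=\nu\}$ the jump letters are
distributed according to the measure
$e^{-h\rho(\Jb)}h^\nu\rho^{\otimes\nu}/\nu!$. Conditionally on this event,
$\varphi_h(x)\to\theta_{z_\nu}\cdots\theta_{z_1}y$ in probability. For
$\nu\leq n$ the same holds for $\hat\varphi^\opt(x)$, because
$E|\varphi_h(x)-\hat\varphi^\opt(x)|^2=o(h^\nu)$.
Propositions~\ref{prop:lead}, \ref{prop:xi} and~\ref{prop:lin}(c) now show
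that $h^{-n-1}q_j(x)$ tends to
\begin{equation*}
E\bigl|F(y;\xi_0)\bigr|^2_{\Gamma_t(y)}
+\sum_{\nu=1}^{\nu_*}\frac1{\nu!}\int_\Jb
E\bigl|F\bigl(y;[\xi_\nu,z]_\nu\bigr)\bigr|^2_{\Gamma_t(\theta_z^\nu y)}
\,\rho(\{z\})^{\nu-1}\rho(\rd z).
\end{equation*}
Proposition~\ref{prop:lin}(b) and Remark~\ref{rmk:limit}
give~\eqref{eq:cn}.

\smallskip
\emph{The case $n=1$, part \textup{(a)}.} Fix a small $\delta$. We let
$h\to0$ first and $\delta\to0$ afterwards. Put
$\eta=\eta_\delta+C_\delta h^{1/2}$ with $C_\delta$ sufficiently large. Once
$h$ is small in terms of $\delta$, the constants $C$ below do not depend on
$\delta$. Write $A=\Pi F$ and set
\begin{equation*}
s=1_{\{\cN=2\}}\chi(z_1z_2),\qquad b(y)=1_{\{\cN=2\}}(\chi A)(y;z_1z_2).
\end{equation*}
Then $sb=1_{\{\cN=2\}}A(z_1z_2)$. The field $b$ depends only on the
unordered collection of jump letters, so it is $\cG_h$-measurable. It
satisfies $|Eb(y)|\leq C_\delta h^2\jp y$ and $E|b(y)|^p\leq Ch^2\jp y^p$,
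and the same holds with any kernel dominated by $\jp y\,\omega^{\otimes2}$
in place of $F(y)$. Hence the three maps
\begin{equation*}
\check\varphi=\hat\varphi^\Lie+sb,\qquad
\check\varphi^\pm=\hat\varphi^\Lie\pm b
\end{equation*}
are regular. Denote their trajectories by $\check y$ and $\check y^\pm$.

We enlarge the data to $\cH_h=\cG_h\vee\sigma(s)$ and write
$\varphi_h-\check\varphi=\check\eps+\check r$, where
\begin{equation*}
\check\eps=1_{\{\cN\neq2\}}I_2(A),\qquad
\check r=r+1_{\{\cN=2\}}\bigl(I_2(A)-sb\bigr).
\end{equation*}
Reversing time on $[0,h]$ preserves the law of the noise and fixes every
$I_1(f)$. It changes the signs of $I_2(A)$ and of $s$. Since $\cH_h$ and
$\cG_h$ agree on $\{\cN\neq2\}$, we obtain $E[\check\eps\,|\,\cH_h]=0$ and
$E\check r=Er$. Lemma~\ref{lem:count} gives the required fourth moment
bounds. It also bounds the second moment of the part of $\check r-r$ coming
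from words in $\Jb^2$. The remaining part has fourth moment
$O(h^3\jp y^4)$ and is supported on $\{\cN=2\}$, so its second moment is at
most $C_\delta h^{5/2}\jp y^2$. Thus Proposition~\ref{prop:lin} applies, and
\begin{equation}\label{eq:check}
E\bigl|\check y_M-E[y_T\,|\,\cH]\bigr|^2\leq C\eta h .
\end{equation}

Let $\Omega'\in\cG$ be the event that at most one step has $\cN=2$. Given
$\cG$, the sign $s$ of that step has a symmetric law, and $b=0$ whenever
$s=0$. Hence on $\Omega'$,
\begin{equation}\label{eq:anti}
E[\check y_M\,|\,\cG]=\tfrac12(\check y^+_M+\check y^-_M),\qquad
\bigl|\check y_M-E[\check y_M\,|\,\cG]\bigr|
=\tfrac12|\check y^+_M-\check y^-_M| .
\end{equation}
The complement of $\Omega'$ has probability at most $C_\delta h^2$. All the
trajectories have bounded eighth moments, so it contributes at most
$C_\delta h^{3/2}$ to any of their mean-square differences. Finally,
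Lemma~\ref{lem:count} gives $E|I_2(\chi A)-b|^2\leq C\eta h^2\jp y^2$. With
the bound on $Eb$, Lemma~\ref{lem:acc} yields
$E|\hat y_M^\pm-\check y_M^\pm|^2\leq C\eta h$. Conditioning
\eqref{eq:check} on $\cG$ and combining these estimates, we get
$E|y_T^\opt-E[y_T\,|\,\cG]|^2\leq C\eta h$. The left side does not depend on
$\delta$, so (a) follows.

\smallskip
\emph{The case $n=1$, part \textup{(b)}.} By \eqref{eq:check},
\eqref{eq:anti} and Pythagoras' theorem,
\begin{equation}\label{eq:split}
\cE_1(h)=E\bigl|y_T-E[y_T\,|\,\cH]\bigr|^2
+\tfrac14E\bigl[1_{\Omega'}|\check y^+_M-\check y^-_M|^2\bigr]
+O(\eta^{1/2}h).
\end{equation}
Conditionally on any fixed value of $\cN$, we have $I_1(f)\to\sum_jf(z_j)$
and $I_2(f)\to\sum_{i<j}f(z_iz_j)$ in probability as $h\to0$. Let $x\to y$.
Then $\check\varphi(x)$ tends to $y$ if $\cN=0$ and to $\theta_{z_1}y$ if
$\cN=1$. If $\cN=2$, the two points $\check\varphi^\pm(x)$ tend to
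$\theta_{z_1}\theta_{z_2}y$ and $\theta_{z_2}\theta_{z_1}y$ in some order.

We evaluate the first term of~\eqref{eq:split} by
Proposition~\ref{prop:lin}(b). Let $A^\delta$ be $A$ with the words meeting
$\Jb\setminus\Jb_\delta$ removed. Replacing $A$ by $A^\delta$ in
$\check\eps$ costs $O(\eta^{1/2}h)$. The event $\{\cN\geq3\}$ contributes
$o(h)$ by the Cauchy--Schwarz inequality. As in the proof of
Proposition~\ref{prop:lead}, rescaling gives the conditional $L^2$ limits
\begin{align*}
h^{-1}I_2(A^\delta)&\to F\bigl(y;\Lambda_2(1)\bigr)&&\text{on }\{\cN=0\},\\
h^{-1/2}I_2(A^\delta)&\to
\sum_{i=1}^d\bigl(W^i_{\tau_1}-\tfrac12W^i_1\bigr)F(y;[i,z_1])
&&\text{on }\{\cN=1\}.
\end{align*}
The coefficients of the brackets $[i,j]$, $i<j$, in $\Lambda_2(1)$ are
L\'evy areas, which are uncorrelated with variance $\frac14$. The same is
true of the variables $W^i_{\tau_1}-\frac12W^i_1$. Remark~\ref{rmk:limit}
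now produces the first two terms of~\eqref{eq:c1}, with $\Jb_\delta$ in
place of $\Jb$.

Split the second term of~\eqref{eq:split} according to the step $k$ that has
$\cN=2$. On $\Omega'$ all other steps use $\hat\varphi^\Lie$, whose
trajectories are Lipschitz in $L^4$ in the initial value and converge to the
exact ones by Remark~\ref{rmk:conv}. Condition on $\cN_k=2$ and let
$kh\to t$. Then $\Omega'$ has probability tending to one. The variable
$1_{\Omega'}|\check y^+_M-\check y^-_M|$ has bounded fourth moment and
converges in law to
\begin{equation*}
\bigl|\varphi_{t,T}(\theta_{z_1}\theta_{z_2}y_t)
-\varphi_{t,T}(\theta_{z_2}\theta_{z_1}y_t)\bigr| .
\end{equation*}
On $\{\cN_k=2\}$ the jump letters are distributed according to
$(\frac12+o(1))h^2\rho^{\otimes2}$ on $\Jb_\delta^2$. Summing over $k$
produces the third term of~\eqref{eq:c1}, again with $\Jb_\delta$ in place
of $\Jb$. Letting $\delta\to0$ gives~\eqref{eq:c1} by monotone convergence.
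The limit is finite because $\cE_1(h)=O(h)$ by Remark~\ref{rmk:conv}.
\end{proof}

For $\zeta\in\fL_k$, let $V_\zeta$ be the vector field obtained by
substituting $V_i$ for each letter $i$. Then $F(y;\zeta)=V_\zeta(y)$ when
$k=n+1$, and
$F(y;[\zeta,z])=\nabla\theta_z(y)V_\zeta(y)-V_\zeta(\theta_zy)$ when $k=n$.

\begin{corollary}[Order barrier]\label{cor:barrier}
Let $n\geq2$ and let the activity be finite. Then $c_n=0$ if and only if the
following hold almost surely for almost every $t\in[0,T]$:
\begin{enumerate}
\item[(i)] $V_\zeta(y_t)=0$ for all $\zeta\in\fL_{n+1}$;
\item[(ii)] $F(y_t;[\zeta,z])=0$ for all $\zeta\in\fL_n$ and $\rho$-almost
every $z\in\Jb$;
\item[(iii)] $F(y_t;[\zeta,z]_\nu)=0$ for $2\leq\nu\leq\nu_*$, all
$\zeta\in\fL_{n+1-\nu}$ and all atoms $z\in\Jb$ of $\rho$.
\end{enumerate}
In particular, suppose some Lie bracket of length $n+1$ in $V_1,\ldots,V_d$
is non-zero at $y_0$. Then no method based on the data has root mean-square
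error $o(h^{n/2})$.
\end{corollary}
\begin{proof}
With positive probability no jump occurs in $[0,t]$, and
$\nabla\varphi_t(y)$ is then invertible. So $\Gamma_t(y)$ is positive
definite. By Proposition~\ref{prop:xi}, so are the covariances
in~\eqref{eq:cn}, and the criterion follows. For the last statement, note
that $V_\zeta(y_t)\to V_\zeta(y_0)$ almost surely as $t\to0$.
\end{proof}

\section{Example integrators and error constants}\label{sec:ex}

\begin{example}[Orders one half and one]
For $n=1$ we have $\Pi=\frac12(\id-S)$. The Lie projection and antisymmetric
sign reverse integrators then agree at leading order. For $n=2$ we have
$\Pi=\frac12(\id-S)-\mathrm{Sym}$, where $\mathrm{Sym}$ averages over
$\mathfrak S_3$. The Lie projection integrator thus contains the extra term
$I_3(\mathrm{Sym}\,F)$. For Wiener drivers this term is
\begin{equation*}
\frac16\sum_{i,j,k=1}^d\bigl(W^i_hW^j_hW^k_h-h\delta_{ij}W^k_h
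-h\delta_{ik}W^j_h-h\delta_{jk}W^i_h\bigr)F(y;ijk).
\end{equation*}
The modified integrator of~\cite{CEMW} includes only the summands with
$i=j=k$.
\end{example}

\begin{example}[Size of the gain]\label{ex:sig}
Put $m=n+1$. Take as state space the non-commutative polynomials in
$1,\ldots,\ell$ modulo words longer than $m$, with the words orthonormal.
Let $y_0=1$, $V_0=0$ and $V_i(y)=y\,i$, and give each driver unit variance
at time one. The solution consists of the iterated integrals of the drivers.
The local errors lie in top degree and do not depend on the state reached.
They are independent and centred, and they simply add. By~\eqref{eq:orth},
each scheme has global mean-square error exactly $Th^n/m!$ times the rank of
its remainder projector on $(\R^\ell)^{\otimes m}$.

For the Taylor, antisymmetric sign reverse and Lie projection integrators,
these ranks are respectively
\begin{equation*}
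\ell^m,\qquad \tfrac12\bigl(\ell^m-(-1)^m\ell^{\lceil m/2\rceil}\bigr),
\qquad \tfrac1m\,\#\{\text{primitive words of length }m\}.
\end{equation*}
The last expression is Witt's formula~\cite{Reu}. There are at most $\ell^m$
primitive words, and at most $\ell^m-\ell^{m/2}$ when $m$ is even. So the
third rank is at most $2/(n+1)$ times the second. For $\ell=2$ the values
are as follows.
\begin{center}
\begin{tabular}{l|ccccc}
$n$ & 1 & 2 & 3 & 4 & 5\\ \hline
Taylor & 4 & 8 & 16 & 32 & 64\\
Antisymmetric sign reverse & 1 & 6 & 6 & 20 & 28\\
Lie projection & 1 & 2 & 3 & 6 & 9
\end{tabular}
\end{center}
\end{example}

\begin{example}[Polynomial integrators do not suffice]
In Example~\ref{ex:sig} take $\ell=d\geq2$ and $n\geq2$. We claim that $c_n$
is strictly smaller than the constant of the Lie projection integrator. By
scaling, it suffices to find $\zeta\in\fL_{n+1}$ with
$E[I_{n+1}(\zeta)\,|\,\cG_h]\neq0$ at $h=1$. Take
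\begin{equation*}
\zeta=[2,1]_n=\sum_{j=0}^n(-1)^j\binom nj\,1^j\,2\,1^{n-j},\qquad
x(t)=\bigl(t(1-t),t,0,\ldots,0\bigr).
\end{equation*}
The Cameron--Martin density $\Theta$ of the shift by $x$ is a function of
$\int_0^1(1-2t)\,\rd W^1_t+W^2_1$, so it is $\cG_h$-measurable. The
expectation $E[\Theta\,I_{n+1}(\zeta)]$ is the corresponding iterated
integral of $x$, namely
\begin{equation*}
\frac{(-1)^n}{n!}\sum_{j=0}^n\binom nj^2\int_0^1t^n(1-t)^n\,\rd t
=\frac{(-1)^n}{n!\,(2n+1)}\neq0 .
\end{equation*}
This proves the claim. On the other hand, $c_n>0$ by
Corollary~\ref{cor:barrier}.
\end{example}

\begin{example}[Pure jump systems]
Let $d=0$ and $n\geq2$, with finite activity. Then $c_n=0$ for all vector
fields. By Lemma~\ref{lem:order}, the explicit scheme
\begin{equation*}
\hat\varphi(y)=\hat\varphi^\wl(y)+1_{\{\cN=n+1\}}F(y;z_1\cdots z_{n+1})
\end{equation*}
uses only integrals of length at most $n$. By~\eqref{eq:exp} and
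Lemma~\ref{lem:count}, its local error has mean $O(h^{n+1})$ and second
moment $O(h^{n+2})$. Lemma~\ref{lem:acc} gives a global mean-square error
$O(h^{n+1})$. When $\ell\geq2$, the three schemes of Example~\ref{ex:sig}
have errors of exact order $h^n$ on the system considered there. In this
case better use of the same data raises the order of convergence.
\end{example}

\end{document}
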